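# A short proof of positivity for rooted clusters of graph LP algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banaian, Chepuri, Kelley and Zhang proved that every cluster variable of the LP algebra of a tree has a positive Laurent expansion in every rooted cluster. We derive this theorem, with explicit formulas, from one matrix factorization and the Cauchy–Binet formula. We also give a one-page proof of Glew's extension to all directed graphs and all clusters, and a direct bijective proof of the hyper $T$-path formula.

## 1. Introduction

Let $\Gamma$ be a directed graph on $V=[n]$ without loops or multiple edges. An undirected edge counts as two opposite arrows. Over $\mathbb Q(A_1,\dots,A_n,X_1,\dots,X_n)$, define a matrix $N$ by

$$N_{ii}=\frac{A_i+\sum_{i\to j}X_j}{X_i},\qquad N_{ij}=-1\ \text{ if } i\to j,\qquad N_{ij}=0\ \text{ otherwise.}$$

With $X$ and $A$ as column vectors, this definition says that

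$$NX=A.$$

For a matrix $M$, write $M_{S,T}$ for the submatrix with rows $S$ and columns $T$, and put $M_S=M_{S,S}$. Let $Y_S=\det N_S$, with $Y_\varnothing=1$. The cluster variables of the graph LP algebra $\mathcal A_\Gamma$ are the $X_i$ and the $Y_S$ with $S$ strongly connected [LP, Theorem 1.1 and Proposition 4.5].

Now let $\Gamma$ be an undirected tree with root $v$. Write $i\le j$ if $j$ lies on the path from $i$ to $v$. Write $c\lessdot i$, or $c^+=i$, if $c$ is a child of $i$. Put $I_i=\{j:j\le i\}$. The **rooted cluster** is $\{Y_{I_i}:i\in V\}$. The following are Laurent monomials in it:

$$d_i=\frac{Y_{I_i}}{\prod_{c\lessdot i}Y_{I_c}},\qquad\qquad \pi_{jk}=\prod_{j\le m<k}d_m^{-1}\quad(j\le k).$$

A **selection** on $S\subseteq V$ is an injective map $f:S\to V$ that sends each vertex to itself or to one of its children. Its weight is

$$w(f)=\prod_{f(s)=s}d_s\prod_{f(s)\ne s}d_{f(s)}^{-1}.$$

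**Theorem A.** *For every rooted tree, every $S\subseteq V$ and every $i\in V$,*

$$Y_S=\sum_{f\text{ a selection on }S}w(f),\qquad\qquad X_i=\sum_{k\ge i}\ \sum_{j\le k}\frac{\pi_{ik}\,\pi_{jk}}{d_k}\,A_j .$$

*In particular, every cluster variable is a Laurent polynomial in the rooted cluster with coefficients in $\mathbb Z_{\ge0}[A_1,\dots,A_n]$.*

This is the main theorem of [BCKZ], their Theorem 1.1, together with explicit expansions as in their Proposition 3.3 and Theorem 3.8.

### Previous proofs

- Banaian, Chepuri, Kelley and Zhang [BCKZ] compute $X_i$ and $Y_{\{i\}}$ from the exchange relations of [LP]. They then expand $Y_S$ as a signed sum over matchings and track the cancellations. Their Theorem 1.2 rewrites the answer as a sum over hyper $T$-paths. The sequel [BCKZ2] treats further cases for trees.
- Glew [G] proved positivity for all directed graphs and all clusters, as conjectured in [LP]. This is the simplest earlier general proof I know. It imports three identities from [LP] (Lemmas 4.7, 4.11 and 4.13), proves two further identities for path polynomials by induction, and then deduces positivity in three steps.
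- Glew and Pylyavskyy [GP] gave a second general proof, using cycle popping and heaps. They also proved positivity of products in the cluster monomial basis, which we do not consider.

### What is new

The results are known, and the contribution is the proofs.

**Section 2 is the complete proof of Theorem A.** It uses no exchange relations beyond $NX=A$, no identities for path polynomials, and no cancellation argument.

Two supplements follow, and Theorem A depends on neither. Section 3 proves Glew's full theorem by elementary linear algebra, so the simplification is not confined to trees. Section 4 proves the hyper $T$-path formula by a bijection with selections.

The tools are classical. Elimination from the leaves of a tree to its root goes back to Parter [P]; see also Jacobs and Trevisan [JT]. Section 3 adapts to semirings the standard characterizations of M-matrices [FP]. Its choice of semiring and of vertex order follows [G].

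## 2. Proof of Theorem A

**Factorization.** Working upward from the leaves, define

$$p_i=N_{ii}-\sum_{c\lessdot i}p_c^{-1}.$$

Inductively, $p_i$ is $A_i/X_i$ plus a function of $X$ and of the $A_j$ with $j<i$. So $p_i\neq0$, and the recursion makes sense.

Let $D=\operatorname{diag}(p_i)$. Let $B$ have entries $B_{ii}=1$ and $B_{ic}=-1/p_c$ for $c\lessdot i$, with all other entries zero. Then

$$N=BDB^{\mathsf T}.\tag{1}$$

Indeed, column $c$ of $B$ contributes $p_c$ to entry $(c,c)$ of the product. If $c\ne v$, it also contributes $1/p_c$ to entry $(c^+,c^+)$ and $-1$ to entries $(c,c^+)$ and $(c^+,c)$.

The matrix $B$ is unitriangular when parents precede children, and its rows in $I_i$ vanish outside the columns in $I_i$. So (1) gives $Y_{I_i}=\prod_{j\le i}p_j$. Hence $p_i=d_i$.

**The variables $X_i$.** The finite geometric series $B^{-1}=\sum_{m\ge0}(1-B)^m$ shows that $(B^{-1})_{kj}$ equals $\pi_{jk}$ if $j\le k$, and $0$ otherwise. The formula for $X_i$ is the $i$th coordinate of

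$$X=N^{-1}A=(B^{-1})^{\mathsf T}D^{-1}B^{-1}A.$$

**The variables $Y_S$.** By (1) and the Cauchy–Binet formula,

$$Y_S=\sum_{|T|=|S|}(\det B_{S,T})^2\prod_{t\in T}d_t.\tag{2}$$

The nonzero terms in the permutation expansion of $\det B_{S,T}$ correspond to the selections $f$ on $S$ with image $T$.

There is at most one such $f$. Indeed, $f$ maps $S\cap I_c$ into $I_c$, and a vertex outside $I_c$ can be sent into $I_c$ only by $c^+\mapsto c$. So $f(c^+)=c$ if and only if $|T\cap I_c|>|S\cap I_c|$, and this determines $f$.

The nonzero summands of (2) are therefore indexed by the selections on $S$. The summand of $f$ is

$$\prod_{f(s)\ne s}d_{f(s)}^{-2}\ \prod_{s\in S}d_{f(s)}=w(f).\qquad\blacksquare$$

## 3. All directed graphs and all clusters

**Theorem B** (Glew [G]). *For every directed graph $\Gamma$, every $X_i$ and every $Y_S$ is a Laurent polynomial in any cluster of $\mathcal A_\Gamma$, with coefficients in $\mathbb Z_{\ge0}[A_1,\dots,A_n]$.*

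In this section, inequalities between indices refer to the usual order of the integers.

Let $P$ be a subset of a field that contains $0$ and $1$ and is closed under sums and products. A *unit* is a nonzero $p$ with $p,p^{-1}\in P$. A *Z-matrix* is a square matrix $M$ with $-M_{ij}\in P$ for all $i\ne j$.

**Lemma.** *If all proper principal minors of a Z-matrix $M$ lie in $P$, then all entries of its adjugate $\operatorname{adj}M$ lie in $P$.*

*Proof.* The diagonal entries of $\operatorname{adj}M$ are proper principal minors. Fix an index $j$, and let $T$ be the set of the other indices. The rest of column $j$ is

$$(\operatorname{adj}M)_{T,j}=\operatorname{adj}(M_T)\,(-M_{T,j}).$$

This polynomial identity follows, for generic $M$, from $(M\operatorname{adj}M)_{T,j}=0$. Induction on the size of $M$ finishes the proof. $\square$

**Proposition.** *Let $M$ be an $n\times n$ Z-matrix, let $Mx=b$ with $b\in P^n$, and let $0\le r\le n$. Suppose that*

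$$\det M_{[1]},\ \dots,\ \det M_{[r]},\quad x_{r+1},\ \dots,\ x_n$$

*are units. Then all $x_i$ and all principal minors $\det M_S$ lie in $P$.*

*Proof.* We induct on $r$ and, for a given $M$, on $|S|$. The empty minor is $1$. For nonempty $S$, the inner induction and the Lemma let us assume that $\operatorname{adj}M_S$ has entries in $P$.

If $r=0$, every $x_i$ is a unit. The vector

$$(\det M_S)\,x_S=\operatorname{adj}(M_S)\,\bigl(b_S-M_{S,S^c}\,x_{S^c}\bigr)$$

has entries in $P$, so $\det M_S\in P$.

If $r>0$, write

$$M=\begin{pmatrix}p&-u^{\mathsf T}\\-z&K\end{pmatrix},\qquad x=\binom{x_1}{x'},\qquad b=\binom{b_1}{b'}.$$

Here $p$ is a unit, and $u,z$ have entries in $P$. Clearing the first column by row operations produces the Z-matrix $M'=K-zu^{\mathsf T}/p$, indexed by $2,\dots,n$. It satisfies

$$M'x'=b'+zb_1/p,\qquad \det M_{T\cup\{1\}}=p\det M'_T\quad(1\notin T).$$

So $M'$ and $x'$ satisfy the hypotheses with $r-1$ in place of $r$. By induction, $P$ contains the entries of $x'$, and hence also $x_1=(b_1+u^{\mathsf T}x')/p$. It also contains every principal minor of $M$ whose index set includes $1$.

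Finally, if $1\notin S$, expanding $\det M_{S\cup\{1\}}$ along its first row and column gives

$$p\det M_S=\det M_{S\cup\{1\}}+u_S^{\mathsf T}\operatorname{adj}(M_S)\,z_S\in P.$$

Divide by the unit $p$. $\square$

*Proof of Theorem B.* We use the description of clusters in [LP, Theorem 1.1 and Lemma 3.4]. After renumbering the vertices, any cluster has the form

$$\{Y_{J_1},\dots,Y_{J_r},X_{r+1},\dots,X_n\},$$

where $J_k$ is the strong component of $k$ in the subgraph induced on $[k]$.

Let $P$ be the set of Laurent polynomials in this cluster with coefficients in $\mathbb Z_{\ge0}[A_1,\dots,A_n]$. For $k\le r$, block triangularity gives $Y_{[k]}=\prod_JY_J$, where $J$ runs over the strong components of $[k]$. Each such $J$ equals $J_{\max J}$, so $Y_{[k]}$ is a unit. Apply the Proposition to $NX=A$. $\blacksquare$

## 4. Hyper $T$-paths are selections

We return to a rooted tree and its order. We assume $n\ge2$, since for $n=1$ the only $Y$-variable is in the cluster.

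### The definition

Form $\Gamma'$ by attaching a new vertex $x'$ to each vertex $x$ of degree one. It lies below $x$, unless $x=v$, in which case $v^+=v'$. The word "child" will always refer to $\Gamma$. Let $L_i$ be the set of new vertices below $i$.

The *hyperedges* are:

- the edges of $\Gamma'$, each of weight $1$;
- for each $i\in V$, a hyperedge $I_i$ of weight $Y_{I_i}$, with endpoints $L_i\cup\{i^+\}$ (omit $i^+$ if it does not exist).

Fix a nonempty connected $S\subseteq V$ with top vertex $r$. Let $\partial S$ be its set of outside neighbours in $\Gamma'$, and let $E$ be the set of children of vertices of $S$. Write $[x,y]$ for the path from $x$ to $y$ in $\Gamma'$, and $x\vee y$ for its top vertex.

A *complete hyper $T$-path* for $S$ is a connected hypergraph of *nodes* and *connections*, taken up to isomorphism, in which each connection is *even* or *odd*. It obeys the nine rules of [BCKZ, Definition 4.3], which we group as follows.

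- **(H1)** Each connection is labelled by a hyperedge, and its nodes are labelled bijectively by the endpoints of that hyperedge.
- **(H2)** There is one *boundary node* for each element of $\partial S$, and it lies only on odd connections. Every other node lies on exactly one even connection and at least one odd connection. If its label is not in $S$, it lies on exactly one odd connection.
- **(H3)** On any path between distinct boundary nodes $x,y$, the even connections are labelled, in order, by the $I_c$ with $c\in E$ for which $cc^+$ is an edge of $[x,y]$.
- **(H4)** The nodes of such a path have labels in $[x,y]\cup L_{x\vee y}$.

Its weight is the product of the odd weights divided by the product of the even weights.

**Conventions.** Paths repeat no node or connection. No two connections have the same label, parity and nodes. The even connections are exactly one connection $e_c$, labelled $I_c$, for each $c\in E$.

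The last convention is the analogue of axiom (T3) for ordinary $T$-paths. It is presented in [BCKZ, §4.3] as a consequence of the rules, but it has to be read as part of the definition. Otherwise, when $|\partial S|=2$, one could glue any number of hyper $T$-paths along their boundary nodes without breaking a rule, and the sum below would be infinite.

**Theorem C** ([BCKZ, Theorem 1.2]). *There is a weight-preserving bijection between complete hyper $T$-paths $\alpha$ for $S$ and selections on $S$. Hence $Y_S=\sum_\alpha\operatorname{wt}(\alpha)$.*

### Proof

Let $\alpha$ be a complete hyper $T$-path. Each $e_c$ consists of a *head* $h_c$, labelled $c^+$, and a set $F_c$ of *feet*, labelled by $L_c$. These are all the non-boundary nodes, and each foot lies on exactly one odd connection. Put $F_r=\varnothing$, and let $h_r$ be the boundary node $r^+$ if it exists.

**Step 1: regions.** Let $W=S\cup E$, a tree with edges $cc^+$ for $c\in E$. For $a\in E$, call a node *$a$-low* if it is connected to a boundary node $x\le a$ without using $e_a$.

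Give each node a *position* in $W$. A boundary node gets the nearest vertex of $W$. A node of $e_c$ gets $c$ if it is $c$-low, and $c^+$ otherwise. We claim that

$$\text{a node is $a$-low}\iff\text{its position is}\le a.\tag{3}$$

For boundary nodes this follows from (H3), and for nodes of $e_a$ it is the definition. For nodes of $e_c$ with $c\ne a$, choose $x,y\in\partial S$ such that $[x,y]$ crosses $cc^+$ and later $aa^+$. This is possible because the leaves of the tree $S\cup\partial S$ are exactly $\partial S$. By (H3), $e_c$ is connected to $x$ without using $e_a$. Since $x,c,c^+$ lie on the same side of $aa^+$, (3) follows.

By (3), all nodes of an odd connection have the same position. Let the *region* $R_s$ consist of the nodes of position $s$ and their odd connections. By (H3), each $e_c$ meets both $R_c$ and $R_{c^+}$, and a path between boundary nodes $x,y$ visits the regions along $[x,y]$ once each, in order.

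The labels in $R_s$ lie in $\{s,s^+\}\cup L_s$. So each odd connection in $R_s$ is labelled by $I_s$, by the edge $ss^+$, or by a *leg* of $s$. Here the legs of $s$ are the $I_c$ with $c\lessdot s$, or the edge $ss'$ if $s$ is childless. They join $s$ to the blocks of a partition of $L_s$.

**Step 2: the feet of each $e_c$ lie in one region.** We induct downward from $r$. Let $s=c^+$, and suppose that $R_s$ contains all or none of $F_s$. Each odd connection in $R_s$ uses all or none of the labels in $L_c$, and each foot is used exactly once. So these labels occur equally often in $R_s$, and $R_s$ contains all or none of $F_c$.

This leaves two possibilities:

- $h_c\in R_s$ and $F_c\subseteq R_c$, in which case we say that *$s$ selects $c$*;
- $h_c\in R_c$ and $F_c\subseteq R_s$.

No $s$ selects two children $a,c$. If it did, a path between boundary nodes $x\le a$ and $y\le c$ would run within $R_s$ from $h_a$ to $h_c$. The node after $h_a$ is not labelled $s$, by (H1), or $s^+$, by (H4). So it is a foot, and it has no second odd connection along which to continue.

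For $s\in S$, let $f(s)$ be the child selected by $s$, or $s$ itself if there is none.

**Step 3: $f$ is a selection and determines $\alpha$.** There are two kinds of region.

(a) Suppose $s\in S$ and $f(s)=s$. No node of $R_s$ is labelled $s$, so its connections are labelled $I_s$. This forces $h_s\in R_s$ whenever $s^+$ exists, so $s$ is not selected. Hence $f$ is injective. Each endpoint of $I_s$ occurs once in $R_s$, so *$R_s$ is a single connection $I_s$.*

(b) Any other region $R_s$ has exactly one node labelled $s$, its *hub*. The hub is $h_{f(s)}$ if $s\in S$, and the boundary node $s$ otherwise.

No connection of this region is labelled $I_s$. Indeed, if $s$ is selected, the label $s^+$ is missing. If $s$ is not selected, the labels $L_{f(s)}$ are missing, or all of $L_s$ when $s\notin S$. Thus *the hub is joined to all feet in $R_s$ by legs, and to $h_s$ by the edge $ss^+$ if $h_s\in R_s$.*

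Moreover, *the feet of each leg belong to a single even connection.* Suppose instead that a leg $I_c$ met both $F_c$ and $F_s$. Then $c\neq f(s)$, and each label of $L_c$ occurs twice in $R_s$. So a second leg $I_c$ also meets both sets. Take a path between boundary nodes $x\le f(s)$ and $y\not\le s$. Replace its segment in $R_s$ by the route from the hub through the first leg, $e_c$, and the second leg, to a foot of $e_s$. The new path uses $e_c$, contrary to (H3).

The italicized statements determine all odd connections from $f$.

**Step 4: every selection occurs.** Given a selection $f$, place the heads and feet as in Step 2, and add the odd connections described in Step 3. Conditions (H1) and (H2) hold by construction. The regions are connected, and the $e_c$ link them as the edges of $W$ link its vertices. So the diagram is connected, and its positions are the prescribed ones.

A path between distinct boundary nodes $x,y$ cannot enter and leave an $e_c$ through two feet. To do so, it would have to repeat the single connection of a region of type (a), or the hub of a region of type (b). Thus each even step changes region. Since $W$ is a tree, (H3) follows.

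In the regions visited, the only node that could violate (H4) is $h_s\in R_s$ for $s=x\vee y$. This node lies on just one odd connection and on no even connection of the path, so the path cannot pass through it. This proves (H4).

**Step 5: weights.** Put $Q_s=\prod_{c\lessdot s}Y_{I_c}$. The even connections have total weight $\prod_{s\in S}Q_s$. The edges $ss^+$ have weight $1$, and we distribute the other odd connections among the vertices $s\in S$.

- If $f(s)=s$, assign to $s$ the connection of $R_s$. Its weight is $Y_{I_s}=Q_sd_s$.
- If $f(s)=c\ne s$, assign to $s$ the legs meeting $F_a$ for $a\lessdot s$. Those with $a\ne c$ have total weight $Q_s/Y_{I_c}$, and those with $a=c$ have total weight $Q_c$. The product is $Q_s/d_c$.

Dividing gives $\operatorname{wt}(\alpha)=w(f)$. Theorem A now gives the formula for $Y_S$. $\blacksquare$
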